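\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\rH}{\widetilde{H}_*}

\title{On the Whitehead Product of co-H Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The Whitehead product began as a pairing of homotopy groups \cite{W}. In its
form for suspensions \cite{A} it is a natural map
\[
w\colon S(X\wedge Y)\to SX\vee SY
\]
whose mapping cone is $SX\times SY$. Theriault \cite{T} showed that the smash
product of two simply connected co-associative co-H spaces desuspends. Gray
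\cite{G} removed the co-associativity hypothesis, made the desuspension into a
functor $G\circ H$, called the Theriault product, and extended $w$ to it.

Our aim is a short proof of Gray's result, which consists of the following two
theorems. Write $\CO$ for the category whose objects are the simply connected
co-H spaces and whose morphisms are homotopy classes of co-H maps.

\begin{theorem}\label{t1}
There is a functor $\circ\colon\CO\times\CO\to\CO$ admitting co-H equivalences
\begin{itemize}
\item[(a)] $SX\circ H\simeq X\wedge H$,
\item[(b)] $S(G\circ H)\simeq G\wedge H$,
\item[(c)] $(G_1\vee G_2)\circ H\simeq (G_1\circ H)\vee(G_2\circ H)$,
\end{itemize}
and homotopy equivalences
\begin{itemize}
\item[(d)] $G\circ H\simeq H\circ G$,
\item[(e)] $(G\circ H)\circ K\simeq G\circ(H\circ K)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
There is a natural map $\W\colon G\circ H\to G\vee H$ which corresponds to $w$
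under \textup{\ref{t1}(a)} when $G$ and $H$ are suspensions. The inclusion of
$G\vee H$ in $G\times H$ extends to a homotopy equivalence
\[
(G\vee H)\cup_{\W}C(G\circ H)\to G\times H.
\]
\end{theorem}

Gray's decomposition theorems follow quickly from these, so we include them.
Let $i_1,i_2$ and $\pi_1,\pi_2$ denote the inclusions and projections of a
wedge. Recall the fibration sequences \cite{G71}, \cite{Ga65}
\[
G\rtimes\Omega H\xrightarrow{\iota_1}G\vee H\xrightarrow{\pi_2}H,
\qquad
\Omega G*\Omega H\xrightarrow{\iota_2}G\vee H\to G\times H,
\]
where $G\rtimes\Omega H=G\wedge(\Omega H)_+$. For $P,Q$ in $\CO$ and arbitrary
maps $f\colon P\to Y$, $g\colon Q\to Y$, let $(f,g)\colon P\vee Q\to Y$ be the
map they define, and put $[f,g]=(f,g)\W$. Starting from $\ad^0(Q)(P)=P$ and
$\ad^0(g)(f)=f$, set
\[
\ad^{n+1}(Q)(P)=\ad^n(Q)(P)\circ Q,\qquad
\ad^{n+1}(g)(f)=[\ad^n(g)(f),g].
\]
We abbreviate $\ad^n(i_2)(i_1)\colon\ad^n(H)(G)\to G\vee H$ to $\ad^n$.

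\begin{theorem}\label{t3}
For $G$ and $H$ in $\CO$ there are the following decompositions.
\begin{itemize}
\item[(a)] $G\rtimes\Omega H\simeq\bigvee_{n\geqslant0}\ad^n(H)(G)$, and
$\iota_1$ restricts to the maps $\ad^n$.
\item[(b)] $\Omega G*\Omega H\simeq\bigvee_{m\geqslant0,\,n\geqslant1}
\ad^m(G)(\ad^n(H)(G))$, and $\iota_2$ restricts to the maps
$\ad^m(i_1)(\ad^n)$. The summand indexed by $(m,n)$ is homotopy equivalent to
$\ad^n(H)(\ad^m(G)(G))$.
\item[(c)] $S\Omega G\simeq\bigvee_{n\geqslant0}\ad^n(G)(G)$, and the composite
\[
\Psi\colon S\Omega G\to S\Omega G\vee S\Omega G\to G\vee G
\]
of the pinch map with the evaluations restricts to the comultiplication for
$n=0$ and to $\ad^n$ for $n\geqslant1$.
\end{itemize}
\end{theorem}

In (b), Gray lists the brackets with $G$ first. This gives the same summands,
but the maps must be taken in the order above: for $G=S^3$ the product
$[i_1,i_1]$ vanishes, while $\iota_2$ is injective on homotopy groups. In (c) we
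have made the map on the first summand explicit.

\begin{theorem}\label{t4}
Let $G$ and $H$ be in $\CO$ and let $X$ be finite dimensional. Every map
$f\colon SX\to G\vee H$ can be written as $i_1\pi_1f+i_2\pi_2f$ plus a finite sum
of maps, each of which factors through an iterated Whitehead product of $i_1$
and $i_2$.
\end{theorem}

In \cite{G} the equivalence of Theorem~\ref{t2} comes last.\footnote{All
comparisons with \cite{G} refer to the arXiv text of 2009.} It is deduced from
Theorem~\ref{t3}(a) by means of Ganea's fiber-cofiber construction and a
comparison of Poincar\'e series, and \ref{t3}(a) in turn rests on commutator
calculations in loop space homology and a theorem on free Lie algebras. We
reverse this order. Modulo $G\vee H$, the map in Theorem~\ref{t2} is just the
equivalence \ref{t1}(b), so the five lemma finishes the proof. Pulling back the
resulting pushout square then gives Theorem~\ref{t3}. Theorem~\ref{t1} is also
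shortened. Building the product inside $\Omega G\wedge H$ makes (a) and (c)
consequences of naturality, and (d) and (e) hold because a simply connected
retract is determined by its idempotent in homology. So we need not compare
different presentations of a co-H space as a retract of a suspension. No Lie
algebras, Pontryagin products or rank counts are used.

The telescope defining $G\circ H$ and the form of $\W$ are Gray's. He points out
in \cite[\S3.1]{G17} that the telescope carries several possibly different co-H
structures, and we make one such choice. Pulling back a pushout to study a fiber
is a well known method; our use of it is close to that of Beben and Theriault
\cite{BT}, and to the recursive proofs of the James and Hilton--Milnor splittings
by Devalapurkar and Haine \cite{DH}. Related $p$-local splittings for co-H spaces
are due to Grbi\'c, Theriault and Wu \cite{GTW}. Theorem~\ref{t4} is proved by the
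usual Hilton--Milnor elimination, as in \cite{G}.

Spaces are compactly generated, well pointed and of CW homotopy type, and all
constructions are reduced. Equations between maps hold up to based homotopy. We
identify $S(X\wedge Y)$, $SX\wedge Y$ and $X\wedge SY$ by permuting smash
factors. Statements about homology are meant for every field of coefficients, so
a homology isomorphism of simply connected spaces is a homotopy equivalence.
Besides the two fibration sequences above, we use three standard facts.
\begin{itemize}
\item[(F1)] (Ganea \cite{Ga70}.) The map $\Psi$ and the evaluation
$\epsilon\colon S\Omega G\to G$ exhibit $S\Omega G$ as the homotopy pullback of
$G\vee G\to G\times G$ along the diagonal. Each comultiplication on $G$ is
$\Psi\nu$ for a unique right inverse $\nu$ of $\epsilon$, and a co-H map
$f\colon G\to G'$ satisfies $(S\Omega f)\nu=\nu'f$. For $G=SX$ we have $\nu=SE$,
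where $E\colon X\to\Omega SX$ is the unit.
\item[(F2)] (Eckmann--Hilton.) A comultiplication on $H$ induces one on
$X\wedge H$, for which $h\wedge g$ is a co-H map whenever $g$ is. If $X$ is also a
co-H space, the two induced comultiplications agree.
\item[(F3)] (Mather's cube theorem \cite{M}.) Given a homotopy pushout square and
a map into its last corner, the homotopy pullbacks of the four corners along
that map form a homotopy pushout square.
\end{itemize}

Section~\ref{s1} contains two facts about retracts, and Section~\ref{s2} proves
Theorem~\ref{t1}. Theorem~\ref{t2} is proved directly after \ref{p:cone}. The
remainder of Section~\ref{s3} derives Theorems~\ref{t3} and~\ref{t4}.

\section{}\label{s1}

We begin with the familiar splitting by telescopes (compare \cite[\S1]{G}),
keeping track of its naturality.

\begin{proposition}\label{p:split}
Let $Z$ be a simply connected co-H space with comultiplication $\mu$, and let
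$e_1,e_2\colon Z\to Z$ induce complementary idempotents on $\rH(Z)$. Then there
are a simply connected space $T$ and maps
\[
T\xrightarrow{\psi}Z\xrightarrow{\theta}T
\quad\text{with}\quad \theta\psi=1,\quad(\psi\theta)_*=e_{1*}.
\]
Give $T$ the comultiplication $(\theta\vee\theta)\mu\psi$. If $(Z',e_1',e_2')$ is
another such triple and $k\colon Z\to Z'$ is a co-H map with $ke_i=e_i'k$ for
$i=1,2$, then $\bar k=\theta'k\psi$ is a co-H map satisfying
\[
\bar k\theta=\theta'k,\qquad\psi'\bar k=k\psi.
\]
In particular $k\mapsto\bar k$ preserves identities and composition.
\end{proposition}

\begin{proof}
Let $T_i$ be the mapping telescope of $e_i$ and $\theta_i\colon Z\to T_i$ the
inclusion of its first term. Then $T_i$ is simply connected, and $\theta_{i*}$ is
onto with kernel $\ker e_{i*}$. Hence
\[
\Gamma=(\theta_1\vee\theta_2)\mu\colon Z\to T_1\vee T_2
\]
is a homotopy equivalence. Put $T=T_1$, $\theta=\theta_1$ and
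$\psi=\Gamma^{-1}i_1$. Then $\theta\psi=1$ and $\theta_2\psi=*$. So
$(\psi\theta)_*z$ lies in $\ker e_{2*}=\im e_{1*}$ and is congruent to $z$ modulo
$\ker e_{1*}$; that is, it equals $e_{1*}z$.

The map $k$ extends to maps of telescopes $k_i\colon T_i\to T_i'$ with
$k_i\theta_i=\theta_i'k$. Since $k$ is a co-H map,
$\Gamma'k=(k_1\vee k_2)\Gamma$, and therefore $k\psi=\psi'k_1$. Thus
$k_1=\bar k$. Finally,
\[
(\theta'\vee\theta')\mu'\psi'\bar k=(\theta'\vee\theta')\mu'k\psi
=(\theta'k\vee\theta'k)\mu\psi=(\bar k\vee\bar k)(\theta\vee\theta)\mu\psi.
\qedhere
\]
\end{proof}

Say that a space $P$ \emph{realizes} an endomorphism $q$ of $\rH(Z)$ if there are
maps $P\xrightarrow{s}Z\xrightarrow{r}P$ with $rs=1$ and $(sr)_*=q$.

\begin{lemma}\label{l:unique}
Two simply connected spaces that realize the same $q$ are homotopy equivalent.
\end{lemma}

\begin{proof}
The map $s_*$ carries $\rH(P)$ isomorphically onto $\im q$, and $r'_*$ carries
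$\im q$ isomorphically onto $\rH(P')$. So $r's$ is an equivalence.
\end{proof}

\section{}\label{s2}

We now construct the product. As in \cite{G}, the construction requires only one
of the two co-H spaces to be simply connected.

Let $H$ be a co-H space. A map $a\colon SX\to SX$ determines a self map $a^H$ of
$X\wedge H$, namely
\[
X\wedge H\xrightarrow{1\wedge\nu}SX\wedge\Omega H\xrightarrow{a\wedge1}
SX\wedge\Omega H\xrightarrow{1\wedge\epsilon}X\wedge H.
\]
Write $a_*=1\otimes\alpha$ on $\rH(S^1)\otimes\rH(X)$. Since $\alpha$ has degree
zero and $\epsilon\nu=1$, the map $a^H$ induces $\alpha\otimes1$. Likewise
$(1-a)^H$ induces $(1-\alpha)\otimes1$, where $1-a$ is formed in the group
$[SX,SX]$. If $X$ or $\Omega H$ is connected, then $X\wedge H$ is simply
connected, being a retract of $S(X\wedge\Omega H)$. If moreover $\alpha$ is
idempotent, \ref{p:split} applies to the triple
\[
\bigl(X\wedge H,\ a^H,\ (1-a)^H\bigr).
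\]

These triples are natural in the following sense. Let $g\colon H\to H'$ be a co-H
map and let $h\colon X\to X'$ satisfy $(Sh)a=a'(Sh)$. As $Sh$ is a suspension, we
also have $(Sh)(1-a)=(1-a')(Sh)$. By (F1), the maps $h\wedge g$ and
$Sh\wedge\Omega g$ commute with each of the three arrows defining $a^H$, and
similarly for $(1-a)^H$. Hence
\begin{equation}\label{e:nat}
k=h\wedge g\ \text{ satisfies the hypotheses of \ref{p:split}.}
\end{equation}

For a co-H space $G$, define the idempotent $p_G$ on $\rH(\Omega G)$ by
$(\nu\epsilon)_*=1\otimes p_G$.

\begin{definition}
$G\circ H$ is the co-H space $T$ obtained by taking $X=\Omega G$ and
$a=\nu\epsilon$. It comes with maps
\[
G\circ H\xrightarrow{\psi}\Omega G\wedge H\xrightarrow{\theta}G\circ H,
\qquad\theta\psi=1,\quad(\psi\theta)_*=p_G\otimes1.
\]
\end{definition}

If $f\colon G\to G'$ is a co-H map, $S\Omega f$ commutes with $\nu\epsilon$ by
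(F1). So by \eqref{e:nat} the formula $f\circ g=\overline{\Omega f\wedge g}$
makes $\circ$ a functor, and $\psi$ and $\theta$ are natural.

\begin{proposition}\label{p:abc}
The following maps are co-H equivalences:
\begin{itemize}
\item[(a)] $\kappa=\theta(E\wedge1)\colon X\wedge H\to SX\circ H$;
\item[(b)] $\sigma=(\epsilon\wedge1)S\psi\colon S(G\circ H)\to G\wedge H$;
\item[(c)] the map $\bigvee_t(G_t\circ H)\to(\bigvee_tG_t)\circ H$ induced by the
inclusions, for any family $\{G_t\}$.
\end{itemize}
Moreover $\psi\kappa=E\wedge1$.
\end{proposition}

\begin{proof}
(a) For the triple given by $X$ and $a=1$, the maps $\theta$ and $\psi$ are
inverse co-H equivalences, so we may identify its $T$ with $X\wedge H$. On
$S\Omega SX$ we have $\nu\epsilon(SE)=SE$, so \eqref{e:nat} applies with $h=E$
and $g=1$. It shows that $\kappa$ is a co-H map with $\psi\kappa=E\wedge1$. Since
$\nu=SE$, both $\psi$ and $E\wedge1$ are injective in homology with image
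$\im p_{SX}\otimes\rH(H)$. Hence $\kappa$ is an equivalence.

(b) The map $(S\psi)_*$ is injective with image $\im\nu_*\otimes\rH(H)$, and
$\epsilon_*$ carries $\im\nu_*$ isomorphically onto $\rH(G)$. So $\sigma$ is an
equivalence. Now $S\psi$ is a co-H map for the suspension structure, and
$\epsilon\wedge1$ is one for the structure induced by $H$. These structures agree
on $S\Omega G\wedge H$ by (F2).

(c) By functoriality this is a co-H map. Since $\sigma$ is natural, its
suspension is identified with
$\bigvee_t(G_t\wedge H)\cong(\bigvee_tG_t)\wedge H$, so it is a homology
isomorphism.
\end{proof}

\begin{proposition}\label{p:de}
In $\CO$ there are homotopy equivalences $G\circ H\simeq H\circ G$ and
$(G\circ H)\circ K\simeq G\circ(H\circ K)$. More generally, the homotopy type of
$(\cdots(G_1\circ G_2)\circ\cdots)\circ G_\ell$ does not depend on the order of
the factors.
\end{proposition}

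\begin{proof}
If a co-H space $P$ realizes $q$ on $Z$ by maps $s$ and $r$, then $G\circ P$
realizes $p_G\otimes q$ on $\Omega G\wedge Z$ by the maps $(1\wedge s)\psi$ and
$\theta(1\wedge r)$. Now $H$ realizes $1\otimes p_H$ on $S\Omega H$. After
permuting smash factors, $G\circ H$ and $H\circ G$ therefore both realize
$1\otimes p_G\otimes p_H$ on $S\Omega G\wedge\Omega H$, and they are equivalent
by \ref{l:unique}.

It follows that $P\circ G$ also realizes $p_G\otimes q$. By induction, any
product built from $G_1,\dots,G_\ell$ by adjoining one factor at a time, on
either side and in any order, realizes
\[
1\otimes p_{G_1}\otimes\dots\otimes p_{G_\ell}\quad\text{on}\quad
S\Omega G_1\wedge\dots\wedge\Omega G_\ell.
\]
Applying \ref{l:unique} again gives the remaining assertions.
\end{proof}

This completes the proof of Theorem~\ref{t1}.

\section{}\label{s3}

From here on all co-H spaces are simply connected. We first recall the classical
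map $w$ together with its nullhomotopy in the product (\cite{A},
\cite[Theorem~2.3]{P}).

\begin{lemma}\label{l:w}
The map $w$ extends to a map of pairs
\[
\bar w\colon\bigl(C(X\wedge SY),X\wedge SY\bigr)\to(SX\times SY,SX\vee SY)
\]
which induces the identity of $SX\wedge SY$ on quotients, up to homotopy.
\end{lemma}

\begin{proof}
Let $J=(CX\times Y)\cup(X\times CY)$ be the join, and consider the natural maps
\[
(CX\wedge SY,X\wedge SY)\xleftarrow{\ c\ }(CX\times CY,J)
\xrightarrow{\ \chi\ }(SX\times SY,SX\vee SY).
\]
Here $\chi$ is the product of the quotient maps, and $c$ collapses the
contractible subspace $(CX\times Y)\cup(*\times CY)$ of $J$. Thus $c$ is a homotopy
equivalence of pairs. Both maps induce the same identification of
$(CX\times CY)/J$ with $SX\wedge SY$. Put $\bar w=\chi c^{-1}$. Its restriction to
$X\wedge SY$ is the join definition of the Whitehead product map $w$; this fixes
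our sign convention.
\end{proof}

\begin{proposition}\label{p:cone}
Let $P$ be connected and let $\lambda\colon P\to\Omega G\wedge S\Omega H$ be a map
such that $(\epsilon\wedge\epsilon)S\lambda\colon SP\to G\wedge H$ is a homology
isomorphism. Then the inclusion $G\vee H\to G\times H$ extends to a homotopy
equivalence from the mapping cone of $(\epsilon\vee\epsilon)w\lambda$ to
$G\times H$.
\end{proposition}

\begin{proof}
The map of pairs
\[
(\epsilon\times\epsilon)\,\bar w\,(C\lambda)\colon(CP,P)\to(G\times H,G\vee H)
\]
extends $(\epsilon\vee\epsilon)w\lambda$. It therefore defines a map
$\phi\colon(G\vee H)\cup CP\to G\times H$ which is the identity on $G\vee H$. By
\ref{l:w}, the map induced by $\phi$ on the quotients by $G\vee H$ is
$(\epsilon\wedge\epsilon)S\lambda$. The five lemma shows that $\phi$ is a homology
isomorphism, and both spaces are simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
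Define $\W$ to be the composite
\[
G\circ H\xrightarrow{\psi}\Omega G\wedge H\xrightarrow{1\wedge\nu}
\Omega G\wedge S\Omega H\xrightarrow{w}S\Omega G\vee S\Omega H
\xrightarrow{\epsilon\vee\epsilon}G\vee H.
\]
Each arrow is natural for co-H maps. If $G=SX$ and $H=SY$, then \ref{p:abc} and
the naturality of $w$ give
\[
\W\kappa=(\epsilon\vee\epsilon)\,w\,(E\wedge SE)
=(\epsilon\vee\epsilon)(SE\vee SE)\,w=w.
\]
For $\lambda=(1\wedge\nu)\psi$, the map $(\epsilon\wedge\epsilon)S\lambda$ is the
equivalence $\sigma$ of \ref{p:abc}(b). So \ref{p:cone} applies.
\end{proof}

We turn to the decompositions. For a map $u\colon G\to H$, let $D_u$ be the
homotopy pullback of $G\vee H\to G\times H$ along the graph $G\to G\times H$ of
$u$. Write $d\colon D_u\to G\vee H$ and $r\colon D_u\to G$ for its projections.
The fiber of $r$ is $\Omega G*\Omega H$, so $D_u$ is simply connected.

\begin{lemma}\label{l:step}
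If $s$ is a right inverse of $r$, there is a homotopy equivalence
\[
(s,k)\colon G\vee\bigl((G\circ H)\rtimes\Omega H\bigr)\to D_u
\quad\text{with}\quad dk=(\W,i_2)\iota_1.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t2} there is a homotopy pushout square
\[
\xymatrix@C=3.5em{
(G\circ H)\vee H\ar[r]^-{(\W,i_2)}\ar[d]_{\pi_2}&G\vee H\ar[d]\\
H\ar[r]&G\times H
}
\]
whose bottom map is the inclusion of the second factor. Pull it back along the
graph of $u$. The right column becomes $r\colon D_u\to G$. As $H$ is the fiber of
the projection $G\times H\to G$ and the graph is a section of that projection,
the lower left corner becomes contractible. The upper left corner therefore
becomes the homotopy fiber of $\pi_2$. By (F3) we obtain a cofibration sequence
\[
(G\circ H)\rtimes\Omega H\xrightarrow{k}D_u\xrightarrow{r}G
\]
with $dk=(\W,i_2)\iota_1$. Its homology sequence is split by $s$, so $(s,k)$ is an
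equivalence.
\end{proof}

Call the number of factors in an iterated Theriault product its \emph{length}. By
\ref{t1}(b) and the Hurewicz theorem, a product of length $\ell$ is
$\ell$-connected.

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(a)} and \textup{(c)}]
For $u=*$ we have $D_u=G\rtimes\Omega H$, $d=\iota_1$ and $r=\pi_1\iota_1$, and we
take $s$ to be a lift of $i_1$. Put
\[
A_n=\ad^n(H)(G),\qquad F_n=A_n\rtimes\Omega H,\qquad
\rho_n=(\ad^n,i_2)\iota_1\colon F_n\to G\vee H.
\]
Applied to $A_n$ and $H$, \ref{l:step} gives an equivalence
$A_n\vee F_{n+1}\simeq F_n$ under which $\rho_n$ becomes $(\ad^n,\rho_{n+1})$.
Iterating, we obtain maps $A_n\to F_0$ lifting $\ad^n$, and these form part of an
equivalence
\[
A_0\vee\dots\vee A_{N-1}\vee F_N\simeq F_0
\]
for every $N$. The spaces $F_N$ and $\bigvee_{n\geqslant N}A_n$ are
$(N+1)$-connected. So $\bigvee_nA_n\to F_0$ is a homology isomorphism, which
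proves (a).

For (c) take $H=G$ and $u=1$. By (F1) we have $D_u=S\Omega G$, $d=\Psi$ and
$r=\epsilon$. With $s=\nu$, \ref{l:step} gives $G\vee F_1\simeq S\Omega G$, under
which $\Psi$ becomes $(\Psi\nu,\rho_1)$. Now decompose $F_1$ by (a).
\end{proof}

Combining \ref{t3}(a) with \ref{p:abc}(c) and the naturality of $\W$ gives the
following.

\begin{corollary}\label{c:elim}
Let $R=\bigvee_tP_t$ with $P_t$ and $Q$ in $\CO$. The homotopy fiber of
$\pi_2\colon R\vee Q\to Q$ is $\bigvee_{n\geqslant0,\,t}\ad^n(Q)(P_t)$. If
$f\colon R\to Y$ has restrictions $f_t$ and $g\colon Q\to Y$ is any map, then
$(f,g)\iota_1$ restricts to the maps $\ad^n(g)(f_t)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t3}\textup{(b)}]
The fiber of $G\vee H\to G\times H$ is also the fiber of
$\pi_1\iota_1\colon G\rtimes\Omega H\to G$. By (a),
$G\rtimes\Omega H\simeq R\vee G$ with $R=\bigvee_{n\geqslant1}A_n$. Theorem~\ref{t2}
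gives $\pi_1\W=*$, so $[f,*]=f\pi_1\W=*$ for all $f$. Hence $\pi_1\ad^n=*$ for
$n\geqslant1$, and $\pi_1\iota_1$ is the projection $R\vee G\to G$. Apply
\ref{c:elim} with $f_n=\ad^n$ and $g=i_1$. The last assertion of (b) follows from
\ref{p:de}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
In the group $[SX,G\vee H]$ write $f=i_1\pi_1f+i_2\pi_2f+f'$. Then $f'$ is null in
$G\times H$. By \ref{t3}(b) it factors as
\[
SX\xrightarrow{g}V\xrightarrow{\omega}G\vee H,
\]
where $V$ is a wedge of iterated Theriault products, finitely many of each
length, and $\omega$ is an iterated Whitehead product on each summand.

Write $V=R\vee Q$ with $Q$ a summand of least length $\ell$, and write
$g=i_2\pi_2g+g'$. Then $g'$ lifts to the fiber of $R\vee Q\to Q$. So $f'$ is the
sum of a map factoring through $\omega|_Q$ and the remainder $\omega g'$. By
\ref{c:elim} this remainder has a factorization of the same kind, through a wedge
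with one summand fewer of length $\ell$ and none shorter. After finitely many
repetitions every summand has length at least $\dim SX$. The wedge is then
$(\dim SX)$-connected, and the remainder is null.
\end{proof}

\end{document}
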